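\documentclass[12pt, prd]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Schwarzschild black hole as accelerator of particles that come from
infinity with bounded acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two particles arrive from infinity and collide near a Schwarzschild black hole
of mass $M$. Their proper acceleration does not exceed $a$ and is otherwise
arbitrary. We show that the energy $E_{c.m.}$ in the center of mass frame is
unbounded for any $a>0$, however small. The trajectory is given explicitly. It
approaches the photon sphere, the force acts in the shell $3M<r\leq 4M$ only,
and no preliminary scattering is needed. The energy is supplied by the force,
and we prove that this is unavoidable. If both particles have mass $m$ and
Killing energy $mX$ at the point of collision, then
$E_{c.m.}^{2}\leq 32m^{2}X(X+Ma)$ outside and on the horizon, whatever their
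previous motion. The value $32m^{2}XMa$ is attained, so the bound is sharp for
large $Ma$. It follows that the near-critical particles of the known
near-horizon scenario cannot be delivered from infinity by a bounded force. For
radial motion their least possible detuning is found in closed form. A bound of
the same kind holds near any nonextremal Killing horizon, including the Kerr one.
\end{abstract}

\maketitle

\section{Introduction}

Ba\~{n}ados, Silk and West (BSW) found that the energy $E_{c.m.}$ of two
particles colliding near an extremal horizon has no upper limit if one of them is
fine-tuned (critical) \cite{ban}. Near a nonextremal horizon one has to take a
near-critical particle instead \cite{gp}, and a potential barrier separates such
a particle from infinity (see also \cite{ks}). In the Schwarzschild metric, two
spinless particles of mass $m$ that fall freely from rest at infinity give at
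most $2\sqrt{5}m$ \cite{baush}. Larger values have been obtained with a particle
of small energy placed near the horizon \cite{hack}, with the other regions of
the extended space-time \cite{top}, and with a strong magnetic field \cite{fr}.

Zaslavskii proposed to use a finite force \cite{z}. He considered radial motion
and showed that if a near-critical accelerated particle meets a usual one at the
radius $r_{0}$, their relative Lorentz factor grows as $(r_{0}-r_{+})^{-1/2}$,
where $r_{+}$ is the horizon radius. He also noted that the barrier survives, so
the particle must either be born near the horizon or be produced by earlier
scattering. Collisions with finite forces \cite{ne} were later classified in
great generality \cite{oz1,oz2,oz3}. This classification rests on near-horizon
expansions, and a particle lying between the horizon and a turning point is still
introduced through initial conditions. For circular orbits supported by a radial
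force, high energies were found for extremal and near-extremal black holes only
\cite{oz4}. Charged particles that do come from infinity were considered in
\cite{z2}. There, $E_{c.m.}$ becomes large only if the initial energy is large or
the surface gravity $\kappa$ is small. Thus these works do not tell us what a
bounded force can achieve for particles sent to a Schwarzschild black hole from
infinity.

We answer this question for forces of arbitrary direction and time dependence.
The answer has two parts. First, $E_{c.m.}$ is unbounded even for an arbitrarily
weak force, and the restriction of \cite{z} on the origin of the particle is
removed. The role of the horizon is now played by the photon sphere. Second, if
the Killing energies at the point of collision are bounded, then $E_{c.m.}$ obeys
an explicit bound, whose leading term for strong forces is exact. In particular,
no choice of a bounded force brings a particle from infinity into the limiting
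regime of \cite{z}.

Newton's constant and the speed of light are set to unity throughout.

\section{Basic formulas}

We write the Schwarzschild metric in a form regular on the future horizon,
\begin{equation}
ds^{2}=-fdv^{2}+2dvdr+r^{2}(d\theta ^{2}+\sin ^{2}\theta d\phi ^{2}),\qquad
f=1-\frac{2M}{r},  \label{met}
\end{equation}
where $dv=dt+dr/f$. The surface gravity is $\kappa =1/(4M)$. Only the region
$r\geq 2M$ is considered. The four-velocity $u^{\mu }$ of a particle is
continuous, and its four-acceleration $a^{\mu }$ is piecewise continuous and obeys
\begin{equation}
a_{\mu }a^{\mu }\leq a^{2}  \label{a}
\end{equation}
with a constant $a$. Nothing else is assumed about the force. Since $a^{\mu }$ is
orthogonal to $u^{\mu }$, the Cauchy--Schwarz inequality in the rest space of the
particle gives, for any vector $W^{\mu }$,
\begin{equation}
|a_{\mu }W^{\mu }|\leq a\sqrt{W_{\mu }W^{\mu }+(u_{\mu }W^{\mu })^{2}}.
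\label{cs}
\end{equation}

Let $\xi =\partial _{v}$ be the Killing vector and $k=-\partial _{r}$ the ingoing
null vector, so that $\xi _{\mu }k^{\mu }=-1$. We introduce
\begin{equation}
X=-u_{\mu }\xi ^{\mu }=f\dot{v}-\dot{r},\qquad y=-u_{\mu }k^{\mu }=\dot{v}>0,
\end{equation}
where a dot denotes $d/d\tau $ and $\tau $ is the proper time. Here $X$ is the
Killing energy \emph{per unit mass}, which is not conserved in the presence of a
force. We denote the angular part of the four-velocity by $\vec{\ell}$ and its
length by $\ell $. The angular momentum per unit mass is $L=r\ell $. The
normalization of $u^{\mu }$ reads
\begin{equation}
2Xy=fy^{2}+1+\ell ^{2},  \label{norm}
\end{equation}
so $X>0$ and
\begin{equation}
\dot{r}^{2}=X^{2}-f\Gamma ^{2},\qquad \Gamma \equiv \sqrt{1+\ell ^{2}}.
\label{rdot}
\end{equation}

The equations of motion
$\dot{u}_{\mu }=\frac{1}{2}u^{\alpha }u^{\beta }\partial _{\mu }g_{\alpha \beta }+a_{\mu }$
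give
\begin{equation}
\dot{X}=-a_{\mu }\xi ^{\mu },\qquad \dot{y}=\Phi -a_{\mu }k^{\mu },\qquad
\Phi \equiv -\frac{f^{\prime }}{2}y^{2}+\frac{\ell ^{2}}{r},  \label{eom}
\end{equation}
\begin{equation}
\ddot{r}=-\frac{M}{r^{2}}+\frac{(r-3M)\ell ^{2}}{r^{2}}+a^{r}.  \label{rdd}
\end{equation}
It follows from (\ref{cs}) and (\ref{eom}) that
\begin{equation}
|\dot{X}|\leq aX.  \label{gron}
\end{equation}

For equatorial motion it is useful to have a comoving frame. In the coordinates
$(t,r)$, put $n=\Gamma ^{-1}(X/f,\dot{r})$ and $e_{R}=\Gamma ^{-1}(\dot{r}/f,X)$,
and let $e_{\phi }$ be the unit azimuthal vector. Then $u=\Gamma n+\ell e_{\phi }$.
The vectors $e_{R}$ and $e_{T}=\ell n+\Gamma e_{\phi }$ are orthonormal and
orthogonal to $u$. If the acceleration equals $a_{R}e_{R}+a_{T}e_{T}$, we have
\begin{equation}
\dot{L}=r\Gamma a_{T},\qquad a^{r}=\frac{Xa_{R}+\ell \dot{r}a_{T}}{\Gamma }.
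\label{frame}
\end{equation}
When $a_{T}=0$, the angular momentum is conserved and
$\dot{X}=a_{R}\dot{r}/\Gamma $.

For a collision of particles 1 and 2,
\begin{equation}
E_{c.m.}^{2}=(m_{1}-m_{2})^{2}+2m_{1}m_{2}(\gamma +1),  \label{ecm}
\end{equation}
where the relative Lorentz factor $\gamma =-u_{1\mu }u_{2}^{\mu }$ equals
\begin{equation}
\gamma =X_{1}y_{2}+X_{2}y_{1}-fy_{1}y_{2}-\vec{\ell}_{1}\cdot \vec{\ell}_{2}
=\frac{X_{1}X_{2}-\dot{r}_{1}\dot{r}_{2}}{f}-\vec{\ell}_{1}\cdot \vec{\ell}_{2}.
\label{ga}
\end{equation}

As in \cite{z}, we treat the particles as test bodies and neglect the gravity of
whatever produces the force. This requires $mX\ll M$, and ``unbounded'' is always
meant within this approximation. The regime $Ma\ll 1$ adopted in \cite{z} is
sufficient for Sec.~\ref{high}. The bounds of the later sections hold for all $a$.

\section{High energy collisions}
\label{high}

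It is well known that circular geodesics exist for all $r>3M$, with
$\ell ^{2}=M/(r-3M)$, and that their energy diverges as $r\rightarrow 3M$
\cite{mis}. It is also known that on the circle $r=3M$ the radial thrust needed
to stay in orbit does not depend on the speed \cite{al}. This suggests using the
force only to move the particle slowly along the family of circular orbits, while
gravity does the bending. We now construct such a motion exactly.

We take
\begin{equation}
0<Ma\leq \frac{1}{12\sqrt{3}}.  \label{small}
\end{equation}
No generality is lost, since a particle that is allowed a larger acceleration
need not use it. Particle 1 starts at infinity with $L=4M$ and
$X^{2}=1+4M^{2}a^{2}$, and falls freely. By (\ref{rdot}),
\begin{equation}
\dot{r}^{2}=X^{2}-1+\frac{2M}{r}\left( 1-\frac{4M}{r}\right) ^{2}.  \label{free}
\end{equation}
Hence it has no turning point and reaches $r=4M$ with $\dot{r}=-2Ma$ and
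$\ell =1$. Let this happen at $\tau =0$. For $\tau \geq 0$ we prescribe
\begin{equation}
r=M(3+x),\qquad \ell =x^{-1/2},\qquad x=e^{-2a\tau }.  \label{sp}
\end{equation}
The functions $t(\tau )$ and $\phi (\tau )$ then follow from $\dot{t}=X/f$ and
$\dot{\phi}=\ell /r$, where by (\ref{rdot})
\begin{equation}
X^{2}=4M^{2}a^{2}x^{2}+\frac{(1+x)^{2}}{x(3+x)}.  \label{Xsp}
\end{equation}
The four-velocity is continuous at $\tau =0$.

Let us find the acceleration that this motion requires. The first two terms on
the right side of (\ref{rdd}) cancel, so $a^{r}=\ddot{r}=4Ma^{2}x$. Further,
$\dot{r}=-2Max$, $\dot{L}=Ma\ell (3-x)$ and $\ell /\Gamma =(1+x)^{-1/2}$. Then
(\ref{frame}) gives
\begin{equation}
a_{T}=\frac{a(3-x)}{(3+x)\sqrt{1+x}},\qquad
a_{R}=\frac{\Gamma }{X}Ma^{2}x\left[ 4+\frac{2(3-x)}{(3+x)(1+x)}\right] .
\label{acc}
\end{equation}
Both components are positive. As $0<x\leq 1$ and
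$X/\Gamma \geq \sqrt{f}>1/\sqrt{3}$, we have $a_{T}\leq a(1-x/2)$ and
$a_{R}\leq 6\sqrt{3}Ma^{2}x$. Therefore,
\begin{equation}
\sqrt{a_{\mu }a^{\mu }}\leq a_{T}+a_{R}\leq
a\left[ 1-x\left( \frac{1}{2}-6\sqrt{3}Ma\right) \right] \leq a
\end{equation}
by (\ref{small}). Thus (\ref{a}) holds on the whole trajectory. The components
(\ref{acc}) depend on $r$ only, and there is no force outside the shell
$3M<r\leq 4M$.

Now let a free particle 2 fall radially from infinity, with the direction and time
of launch chosen so that it meets particle 1 at $r=r_{0}$. For
$r_{0}\rightarrow 3M$ we have $f\rightarrow 1/3$, $\dot{r}_{1}\rightarrow 0$ and
$X_{1}\approx (3x)^{-1/2}$. It follows from (\ref{ga}) that
\begin{equation}
\gamma =X_{2}\sqrt{\frac{3M}{r_{0}-3M}}\,[1+O(x)].  \label{res1}
\end{equation}
This is the inverse square root law of \cite{z}, with the horizon replaced by the
photon sphere. Now, however, both particles come from infinity with modest
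energies.

One can also take for particle 2 the mirror image of particle 1, moving in the
opposite direction. The two meet once per half-turn, and the initial angles can
be chosen so that one of the meetings occurs at a given $r_{0}$. Then (\ref{ga})
gives $\gamma =\Gamma ^{2}+\ell ^{2}$. For equal masses we obtain the exact result
\begin{equation}
E_{c.m.}=2m\sqrt{\frac{r_{0}-2M}{r_{0}-3M}}=2m\sqrt{1+e^{2a\tau }}.
\label{res2}
\end{equation}
In this case the center of mass is asymptotically at rest near $r=3M$. Any photon
emitted outward from $r_{0}>3M$ reaches infinity, and the redshift factor is only
about $1/\sqrt{3}$. A distant observer sees the energy grow linearly,
$X\approx at/3$.

The growth of energy is due to the work of the force, but the black hole is
indispensable. To see this, consider flat space-time with a force confined to a
ball of radius $R$. Now $X$ is the ordinary Lorentz factor, and the velocity
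$\mathbf{V}$ obeys $|d\mathbf{V}/dt|\leq a/X^{2}$. Inside the ball,
\begin{equation}
\frac{d}{dt}(\mathbf{r}\cdot \mathbf{V})\geq 1-\frac{1+aR}{X^{2}}.
\end{equation}
Since $|\mathbf{r}\cdot \mathbf{V}|\leq R$, the particle cannot stay in the ball
with $X^{2}\geq 2(1+aR)$ for a time longer than $4R$. Once it has left, it does not
return. As $dX/dt\leq a$, we find $X\leq \max (X_{in},\sqrt{2+2aR})+4aR$, where
$X_{in}$ is the initial value. Thus in flat space-time an accelerator of finite
size with bounded acceleration has a finite reach, whereas around a black hole it
does not.

\section{Upper bound on the energy of collision}
\label{bound}

In the BSW effect, $E_{c.m.}$ grows while the Killing energies stay finite. Let us
examine whether this can happen in our problem. We only require that each
particle has been at $r\geq 4M$ at some time in the past. Its motion may be
nonplanar and may have any number of turning points.

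According to (\ref{norm}),
$1+\ell _{1}\ell _{2}\leq \Gamma _{1}\Gamma _{2}\leq 2\sqrt{X_{1}y_{1}X_{2}y_{2}}$.
Then the first form of (\ref{ga}) gives
\begin{equation}
\gamma +1\leq \left( \sqrt{X_{1}y_{2}}+\sqrt{X_{2}y_{1}}\right) ^{2},
\label{gy}
\end{equation}
so it is enough to bound $y$ in terms of $X$. To this end we use the red-shift
effect. The idea of capturing it by a vector field transverse to the horizon is
due to Dafermos and Rodnianski \cite{dr}, who applied it to waves. We adapt it to
a single accelerated particle by taking
\begin{equation}
W=k-\lambda \xi ,\qquad w=-u_{\mu }W^{\mu }=y-\lambda X,\qquad
s=1-\frac{\lambda f}{2},
\end{equation}
with a constant $\lambda >0$. Then $W_{\mu }W^{\mu }=2\lambda s$ and $s\leq 1$.
Eq. (\ref{norm}) becomes
\begin{equation}
sy^{2}-wy=\frac{\lambda }{2}(1+\ell ^{2}).  \label{nw}
\end{equation}
In particular, $w<0$ wherever $s\leq 0$.

The only property of the gravitational field that we need is
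\begin{equation}
\Phi \leq -\kappa \left( sy^{2}-\frac{\lambda }{2}\ell ^{2}\right) .
\label{cond}
\end{equation}
For the Schwarzschild metric it holds with $\lambda =4$. Indeed,
$f^{\prime }/2=\kappa (1-f)^{2}\geq \kappa (1-2f)=\kappa s$ and
$1/r\leq 2\kappa $. With this choice, $s\leq 0$ for $r\geq 4M$.

Suppose that $w>0$ at some moment, so that $s>0$. Put
$S=\sqrt{w^{2}+2\lambda s}$. By (\ref{eom}), $\dot{w}=\Phi -a_{\mu }W^{\mu }$.
Using (\ref{cs}), (\ref{cond}) and (\ref{nw}), we obtain
\begin{equation}
\dot{w}\leq aS-\kappa \left( wy+\frac{\lambda }{2}\right) .
\end{equation}
Eq. (\ref{nw}) also gives $sy^{2}-wy-\lambda /2\geq 0$, whence
$y\geq (w+S)/(2s)$. Moreover, $w^{2}+\lambda s>wS$, since
$(w^{2}+\lambda s)^{2}=w^{2}S^{2}+\lambda ^{2}s^{2}$. Therefore,
\begin{equation}
wy+\frac{\lambda }{2}\geq \frac{w^{2}+\lambda s+wS}{2s}>\frac{wS}{s}\geq wS,
\end{equation}
and we arrive at
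\begin{equation}
\dot{w}<S(a-\kappa w)\qquad \text{whenever }w>0.  \label{key}
\end{equation}

The quantity $w$ was negative when the particle was at $r\geq 4M$. By
(\ref{key}), it decreases whenever it exceeds $a/\kappa $, so it can never get
above this value. Thus at all later times
\begin{equation}
y\leq \frac{a}{\kappa }+\lambda X=4(Ma+X).  \label{y}
\end{equation}
Let the accelerations of the two particles be bounded by $a_{1}$ and $a_{2}$.
Substituting (\ref{y}) into (\ref{gy}), we find that for any collision at
$r_{0}\geq 2M$
\begin{equation}
\gamma +1\leq 4\left[ \sqrt{X_{1}(X_{2}+Ma_{2})}+\sqrt{X_{2}(X_{1}+Ma_{1})}
\right] ^{2}.  \label{main}
\end{equation}
Here $X_{1}$ and $X_{2}$ are the values \emph{at the point of collision}, and their
earlier values are irrelevant. For equal masses, accelerations and energies,
\begin{equation}
E_{c.m.}^{2}\leq 32m^{2}X(X+Ma).  \label{eq}
\end{equation}

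Thus, for fixed $a_{1}$ and $a_{2}$, an unbounded $E_{c.m.}$ requires an unbounded
Killing energy, as in Sec.~\ref{high}. In addition, (\ref{gron}) and (\ref{eq})
show that if the force acts on each particle for a proper time $\tau $, then
$E_{c.m.}$ cannot grow faster than a constant times $e^{a\tau }$. Hence the growth
in (\ref{res2}) is the fastest possible, up to a constant factor.

Let us show that the terms with acceleration in (\ref{main}) cannot be improved.
We fix $a>0$ and any $X_{H}\geq 1/(8Ma)$, where the subscript ``H'' labels values
on the horizon. We will construct a particle that starts from rest at infinity and
crosses the horizon with $X=X_{H}$ and $y=4Ma$. Consider equatorial motion with
\begin{equation}
a^{\mu }=a\left( u^{\mu }-\frac{k^{\mu }}{y}\right) .  \label{opt}
\end{equation}
This vector is orthogonal to $u^{\mu }$ and has length $a$. The equations of motion
take the form
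\begin{equation}
\frac{d}{d\tau }\frac{1}{y}=\frac{M}{r^{2}}-\frac{\ell ^{2}}{ry^{2}}-\frac{a}{y},
\qquad \dot{L}=aL,\qquad \dot{r}=fy-X,  \label{sys}
\end{equation}
with $X$ given by (\ref{norm}). At $\tau =0$ we put $r=2M$, $y=a/\kappa $ and
$\ell ^{2}=8MaX_{H}-1$, and we integrate toward the past.

Since $\dot{r}=-X<0$ at $r=2M$, the solution lies in $r>2M$ for $\tau <0$. There
$M/r^{2}<\kappa $, so by (\ref{sys}) the function
$(y^{-1}-\kappa /a)e^{a\tau }$ strictly decreases with $\tau $. It vanishes at
$\tau =0$. Consequently, $y<a/\kappa $ for $\tau <0$. The solution exists for all
$\tau <0$, because $X$ stays finite on finite intervals by (\ref{gron}), while
$|\dot{r}|\leq X$ and $y\geq 1/(2X)$. The same monotonicity shows that
$y\rightarrow 0$ as $\tau \rightarrow -\infty $. In this limit
$X\rightarrow \infty $, $\dot{r}\rightarrow -\infty $ and $L\rightarrow 0$.

We can therefore choose a moment at which $X>1$, $L<4M$ and $\dot{r}<0$. Before
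this moment, we replace (\ref{opt}) by $a_{R}=-a$, $a_{T}=0$. Then $L$ is constant
and $dX/dr=-a/\Gamma $ with $\Gamma <\sqrt{5}$, so $X$ equals $1$ at some larger
finite radius. Beyond that radius we switch the force off. Comparison with
(\ref{free}) shows that there are no turning points for $X\geq 1$ and $L<4M$. Thus
the particle indeed comes from rest at infinity.

By a rotation and a shift of $v$, two such particles can be made to meet on the
horizon with opposite $\vec{\ell}$. Then (\ref{ga}) gives
\begin{equation}
\gamma =4M(a_{1}X_{2}+a_{2}X_{1})+\sqrt{(8Ma_{1}X_{1}-1)(8Ma_{2}X_{2}-1)}.
\label{low}
\end{equation}
For fixed $X_{1},X_{2}$ and $Ma_{1},Ma_{2}\rightarrow \infty $, the ratio of
(\ref{low}) to the right side of (\ref{main}) tends to $1$. For equal masses,
accelerations and energies, the supremum over all trajectories obeys
\begin{equation}
32m^{2}XMa\leq \sup E_{c.m.}^{2}\leq 32m^{2}XMa+32m^{2}X^{2}\qquad
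\left( X\geq \frac{1}{8Ma}\right) .  \label{two}
\end{equation}
If instead particle 2 is free and falls radially, the same particle 1 gives
$\gamma \geq X_{2}y_{1}=4Ma_{1}X_{2}$. Together with (\ref{main}), this yields
\begin{equation}
\sup \gamma =X_{2}\frac{a_{1}}{\kappa }\,[1+o(1)]  \label{one}
\end{equation}
for fixed $X_{1}$, $X_{2}$ and $Ma_{1}\rightarrow \infty $.

\section{Near-critical particles}

The scenario of \cite{z} uses particles with $X\rightarrow 0$ near the horizon at
fixed acceleration. Meanwhile, (\ref{norm}) and (\ref{y}) imply that a particle
coming from infinity always has
\begin{equation}
8X(X+Ma)\geq 1.  \label{Xlow}
\end{equation}
Thus the barrier found in \cite{z} for one family of trajectories cannot be
bypassed by any bounded force. In fact, the least possible detuning $X_{H}$ can be
found exactly. We do this for radial motion with any $a>0$, and for
\emph{arbitrary} motion with $a\geq 1/(3\sqrt{3}M)$.

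Let $N=\sqrt{f}$. The acceleration of a static particle is
$N^{\prime }=M/(r^{2}N)$, which decreases monotonically from infinity to zero.
Define $r_{a}$ by $N^{\prime }(r_{a})=a$ and put $N_{a}=N(r_{a})$, so that
\begin{equation}
4Ma=\frac{(1-N_{a}^{2})^{2}}{N_{a}}.  \label{Na}
\end{equation}
The condition $a\geq 1/(3\sqrt{3}M)$ means that $r_{a}\leq 3M$. Hence, in both of
our cases, the term with $\ell ^{2}$ in (\ref{rdd}) is nonpositive for
$r\leq r_{a}$. We introduce $Z=\sqrt{\dot{r}^{2}+f}$, which coincides with $X$ on
the horizon. Eq. (\ref{cs}) with $W_{\mu }=\partial _{\mu }r$ gives
$|a^{r}|\leq aZ$, so
\begin{equation}
\ddot{r}+\frac{M}{r^{2}}\leq aZ\qquad \text{for }r\leq r_{a}.  \label{Z}
\end{equation}

Let $\tau _{a}$ be the last moment before horizon crossing at which $r=r_{a}$. At a
later point with $\dot{r}=0$, eq. (\ref{Z}) would give
$\ddot{r}\leq N(a-N^{\prime })<0$, so such a point could only be a strict maximum
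of $r(\tau )$. But if $\dot{r}\geq 0$ at some $\tau >\tau _{a}$, the least value
of $r$ on $[\tau _{a},\tau ]$ is attained at a point with $\dot{r}=0$ and
$r<r_{a}$, which is a contradiction. Therefore $\dot{r}<0$ after $\tau _{a}$, and
\begin{equation}
\dot{Z}=\frac{\dot{r}}{Z}\left( \ddot{r}+\frac{M}{r^{2}}\right) \geq a\dot{r}.
\end{equation}
Thus $Z-ar$ does not decrease. Since $Z(\tau _{a})\geq N_{a}$, we obtain
\begin{equation}
X_{H}\geq X_{\min }\equiv N_{a}-a(r_{a}-2M)=\frac{N_{a}(1+N_{a}^{2})}{2}.
\label{Xmin}
\end{equation}

This value is the exact infimum. Indeed, take radial motion with
\begin{equation}
X(r)=\min \{1,\;N_{a}+\varepsilon +a(r-r_{a})\}
\end{equation}
and small $\varepsilon >0$. Its acceleration is $|dX/dr|\leq a$. As $N(r)$ is
concave and less than $1$, we have $X>N$ everywhere. The particle therefore falls
from rest at infinity to the horizon, where $X_{H}=X_{\min }+\varepsilon $. The
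limiting case $\varepsilon =0$ is the threshold between bounce and capture that
Paithankar and Kolekar found for radial motion with constant acceleration
\cite{pk}. Eq. (\ref{Xmin}) shows that no variable force does better, and that for
$r_{a}\leq 3M$ no nonradial maneuver does better either.

Let a radially moving particle with $X_{H}\leq 1$ collide on the horizon with a
particle that falls radially and freely from rest at infinity. By (\ref{norm}) and
(\ref{ga}), $\gamma =(X_{H}+X_{H}^{-1})/2$, so
\begin{equation}
\sup \gamma =\frac{1}{N_{a}(1+N_{a}^{2})}+\frac{N_{a}(1+N_{a}^{2})}{4}.
\label{rad}
\end{equation}
For $Ma\gg 1$ this gives $\sup \gamma \approx 4Ma$, in agreement with
(\ref{one}). For $Ma\ll 1$, it gives only $\sup \gamma \approx 1+2Ma$. Thus a weak
force is almost useless for radial braking toward the horizon, although the same
force yields an unbounded $\gamma $ near the photon sphere.

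\section{Other nonextremal black holes}

The derivation of (\ref{y}) relies on $\kappa >0$ rather than on spherical
symmetry. Consider any smooth nonextremal Killing horizon with a compact cross
section. In Gaussian null coordinates \cite{mi}, the metric near it reads
\begin{equation}
ds^{2}=-Fdv^{2}+2dvd\rho +2h_{A}dvd\theta ^{A}+\sigma _{AB}d\theta ^{A}d\theta ^{B}.
\end{equation}
The coefficients do not depend on $v$, the horizon lies at $\rho =0$,
$F=2\kappa \rho +O(\rho ^{2})$ and $h_{A}=O(\rho )$. We take $\xi =\partial _{v}$,
$k=-\partial _{\rho }$ and $\ell ^{2}=\sigma _{AB}\dot{\theta}^{A}\dot{\theta}^{B}$.
For a rotating black hole, $X$ is the familiar combination of energy and angular
momentum that vanishes for a critical particle. Now $y=\dot{v}$ and
$X=Fy-\dot{\rho}-h_{A}\dot{\theta}^{A}$. Direct substitution shows that
(\ref{norm}), the first form of (\ref{ga}), and hence (\ref{gy}) and (\ref{nw})
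remain valid with $f$ replaced by $F$. Eq. (\ref{eom}) holds with
\begin{equation}
\Phi =-\frac{F^{\prime }}{2}y^{2}+h_{A}^{\prime }\dot{\theta}^{A}y
+\frac{1}{2}\sigma _{AB}^{\prime }\dot{\theta}^{A}\dot{\theta}^{B},
\end{equation}
where the prime denotes $\partial _{\rho }$.

Fix $0<\eta <1$ and choose a layer $0\leq \rho \leq \rho _{1}$ in which
$F^{\prime }/2\geq (1-\eta /2)\kappa $. By compactness, the last two terms of
$\Phi $ do not exceed $H\ell y$ and $K\ell ^{2}$ there, with some constants $H$ and
$K$. Using $H\ell y\leq \eta \kappa y^{2}/2+H^{2}\ell ^{2}/(2\eta \kappa )$, we find
\begin{equation}
\Phi \leq -\kappa _{1}y^{2}+C\ell ^{2},\qquad \kappa _{1}=(1-\eta )\kappa ,\qquad
C=K+\frac{H^{2}}{2\eta \kappa }.
\end{equation}
Take $\lambda $ so large that $\kappa _{1}\lambda \geq 2C$ and that
$\lambda F\geq 2$ at $\rho =\rho _{1}$. Since $s\leq 1$, condition (\ref{cond})
holds with $\kappa _{1}$ in place of $\kappa $. Also, $w<0$ for a particle entering
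the layer. The argument leading to (\ref{y}) can then be repeated without change.
For any two particles that come from outside the layer and collide in it,
\begin{equation}
\gamma +1\leq \left[ \sqrt{X_{1}\left( \frac{a_{2}}{\kappa _{1}}+\lambda X_{2}\right) }
+\sqrt{X_{2}\left( \frac{a_{1}}{\kappa _{1}}+\lambda X_{1}\right) }\right] ^{2},
\label{gen}
\end{equation}
where $\lambda $ depends only on the metric and on $\eta $. This covers, in
particular, nonequatorial motion in the nonextremal Kerr metric.

The dependence on $a/\kappa $ agrees with the special case studied in \cite{z2}.
There a critical charge with energy $E_{1}\gg m$ has $a=E_{1}/(mr_{+})$ on the
Reissner--Nordstr\"{o}m horizon, and its collision at the turning point gives
$\gamma \approx X_{2}a/(2\kappa )$. The bound (\ref{gen}) is lost as
$\kappa \rightarrow 0$, as it must be, since the BSW effect exists for extremal
horizons.

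\section{Discussion and conclusions}

A Schwarzschild black hole can thus produce an unbounded $E_{c.m.}$ from particles
that start at infinity with modest energies and whose acceleration is arbitrarily
small. Unlike the scenario of \cite{z}, this requires neither the creation of a
particle near the horizon nor multiple scattering. Unlike that of \cite{fr}, it
does not require an increasingly strong field. It also differs from the circular
motion considered in \cite{oz4}, where the force is radial and the angular momentum
is conserved. In our case the force is almost tangential, and the photon sphere
keeps the particle within its reach indefinitely.

The horizon acts in the opposite way. The term $-\kappa y^{2}$ in (\ref{eom}) damps
$y$, while the force contributes at most $ay$. Their balance gives the scale
$a/\kappa $ in (\ref{one}). As a result, for particles that arrive from outside, the
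BSW effect in its usual sense (unbounded $E_{c.m.}$ at bounded Killing energies)
does not occur near a nonextremal horizon under any force obeying (\ref{a}). This
does not contradict \cite{z,ne,oz2}, where the near-critical particle is assumed to
be present near the horizon already. It shows that such initial data cannot be
prepared by a bounded acceleration.

Several limitations should be kept in mind. The trajectory (\ref{sp}) follows
unstable orbits, so it requires fine-tuning or active steering, and we did not
include radiation losses, which would eventually compete with a weak force. The
term $32m^{2}X^{2}$ in (\ref{two}) is not optimal: for $a=0$ and $X=1$ it gives
$4\sqrt{2}m$ instead of the exact value $2\sqrt{5}m$ \cite{baush}. We have not
found the exact maximum for nonradial motion at finite $Ma$. This is a problem of
optimal control, to which the methods of \cite{hn} may be applicable.

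\end{document}
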